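# The Foth–Lu rank formula from the rank–nullity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real form $G_0$ of a complex semisimple group $G$ gives a Poisson structure on the flag manifold $G/B$. Foth and Lu computed the dimension of its symplectic leaves in each intersection of a $G_0$-orbit with a Bruhat cell. We obtain their formula by applying the rank–nullity theorem to one linear map, the projection of the sum of two stabilizer algebras to the Cartan algebra. The same description of the kernel gives a short proof that the leaves in a component of such an intersection are translates of one another. Besides basic facts on symplectic leaves, we use only textbook Lie theory.

## 1. The theorem

Let $G$ be a connected, simply connected complex semisimple Lie group. Fix a Borel subgroup $B=HN$, with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$ and opposite nilradical $\mathfrak n_-$. Let $W$ be the Weyl group and $\ell$ its length function. Put
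$$X=G/B,\qquad r=\dim_{\mathbb C}\mathfrak h,\qquad m=\dim_{\mathbb C}\mathfrak n .$$
All other dimensions are real unless stated otherwise.

We write $V^{\pm\sigma}$ for the $\pm1$ eigenspaces of an involution $\sigma$ of a vector space $V$. If $V$ is complex and $\sigma$ is antilinear, each has real dimension $\dim_{\mathbb C}V$.

Let $\langle\ ,\ \rangle$ be the imaginary part of the Killing form. For $x\in X$, let $\mathfrak b_x$ be the stabilizer of $x$ in $\mathfrak g$ and $\mathfrak n_x$ its nilradical. Then $\mathfrak b_x^\perp=\mathfrak n_x$, so
$$T_xX=\mathfrak g/\mathfrak b_x,\qquad T_x^*X=\mathfrak n_x .$$

### The splitting

Let $\tau$ be an antilinear involutive automorphism of $\mathfrak g$ with $\tau\mathfrak h=\mathfrak h$ and $\tau\mathfrak n=\mathfrak n_-$. The involution $\tau_v$ that [FL] attaches to any Vogan diagram $v$ has these properties. Lift $\tau$ to $G$ and put
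$$G_0=G^\tau,\qquad \mathfrak g_0=\mathfrak g^\tau,\qquad \mathfrak l=\mathfrak h^{-\tau}\oplus\mathfrak n .$$

The subalgebras $\mathfrak g_0$ and $\mathfrak l$ are isotropic, because the Killing form is real on $\mathfrak g^{\pm\tau}$ and $\mathfrak n\perp\mathfrak b$. Each has dimension $r+2m$. Their intersection lies in $\mathfrak b\cap\tau\mathfrak b=\mathfrak h$, hence in $\mathfrak h^\tau\cap\mathfrak h^{-\tau}=0$. Thus $\mathfrak g=\mathfrak g_0\oplus\mathfrak l$. Let $p$ and $q$ be the projections onto $\mathfrak g_0$ and $\mathfrak l$.

### The bivector

The bivector $\Pi=\Pi_v$ of [FL, §3] is the image, under the action of $\mathfrak g$ on $X$, of one half of the $r$-matrix of this splitting. Explicitly,
$$\Pi_x(\xi,\eta)=\tfrac12\big(\langle p\xi,q\eta\rangle-\langle q\xi,p\eta\rangle\big),\qquad \xi,\eta\in\mathfrak n_x .$$
Since $\mathfrak n_x$ is isotropic, $\langle p\xi,q\eta\rangle+\langle q\xi,p\eta\rangle=\langle\xi,\eta\rangle=0$. So the definition can be rewritten as
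$$\Pi_x(\xi,\eta)=\langle p\xi,\eta\rangle=-\langle q\xi,\eta\rangle. \tag{1}$$

### Labels for the orbits

The Bruhat cells are $\mathcal C_w=N\dot wB/B=B\dot wB/B$, where $\dot w$ represents $w\in W$.

To label the $G_0$-orbits, recall that every $\mathfrak b_x$ contains a $\tau$-stable Cartan subalgebra [W]. Indeed, by the Bruhat decomposition, the regular semisimple elements of $\mathfrak g$ meet $\mathfrak b_x\cap\tau\mathfrak b_x$ in a nonempty Zariski open set. A real form is Zariski dense, so this set contains a $\tau$-fixed element. Its centralizer is the required Cartan subalgebra.

Hence every $G_0$-orbit $\mathcal O$ contains a point $gB$ such that $\dot u=g^{-1}\tau(g)$ normalizes $\mathfrak h$. Fix such a $\dot u$ and let $u\in W$ be its class. Multiplying $g$ on the left by $G_0$ does not change $\dot u$, so *every* point of $\mathcal O$ has a representative $g$ with $g^{-1}\tau(g)=\dot u$. The map
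$$\sigma=\operatorname{Ad}_g^{-1}\circ\,\tau\circ\operatorname{Ad}_g=\operatorname{Ad}_{\dot u}\circ\,\tau$$
is an antilinear involution with $\sigma\mathfrak h=\mathfrak h$ and $\sigma\mathfrak n=u\mathfrak n_-$. Put
$$\delta=\dim\big(\mathfrak h^{w\sigma w^{-1}}\cap\mathfrak h^{-\tau}\big)=\dim\big(\mathfrak h^\sigma\cap w^{-1}\mathfrak h^{-\tau}\big).$$
In [FL], our $\mathcal O,u,\sigma|_{\mathfrak h},\delta$ are called $\mathcal O_z,\varphi(z),\sigma_z,\delta_{z,w}$.

**Theorem (Foth–Lu).**

**(a)** *The bivector $\Pi$ is Poisson. Every $G_0$-orbit and every Bruhat cell is a Poisson submanifold and a union of symplectic leaves.*

**(b)** *A nonempty intersection $\mathcal O\cap\mathcal C_w$ is transverse and has dimension $2\ell(w)-\ell(u)$. Every symplectic leaf in it has dimension*
$$2\ell(w)-\ell(u)-\delta .$$

**(c)** *The Cartan subgroup $T=H^\tau$ of $G_0$ permutes transitively the symplectic leaves in each connected component of $\mathcal O\cap\mathcal C_w$.*

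Part (b) is the main theorem of [FL], Theorem 4.1. Parts (a) and (c) correspond to its Propositions 3.4 and 4.3.

## 2. Earlier proofs, and what is new

Foth and Lu embed $X$ in the Evens–Lu variety of Lagrangian subalgebras [EL1] and treat $\mathcal O$ as a Poisson homogeneous space. They quote from [EL1, Theorem 2.21] and [Lu, Corollary 7.3] the formula
$$\operatorname{rank}\Pi_x=\dim\mathcal O-\dim(\mathcal V_x\cap\mathfrak l), \tag{2}$$
where $\mathcal V_x$ is Drinfeld's Lagrangian subalgebra at $x$. They then identify $\mathcal V_x$, compute its intersection with $\mathfrak l$, and take $\dim\mathcal O$ from Richardson and Springer [RS, Theorem 6.4.2]. For (c), a separate and longer computation determines which elements of $\mathfrak h^\tau$ are tangent to a leaf.

The simplest later treatment I know is that of Lu and Yakimov [LY, §2], for homogeneous spaces with coisotropic stabilizers. It avoids the variety of Lagrangian subalgebras. They express the bivector on an orbit in adapted dual bases (Lemma 2.4), use this expression to compute $\mathcal V_x$ (Proposition 2.5), and deduce constancy of the rank from (2) (Theorem 2.7). To obtain (b), one must still evaluate both terms of (2).

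There are several other developments:

- Li-Bland and Meinrenken [LBM] extend the construction, with a rank formula, to Courant algebroids.
- Evens and Lu [EL2] treat the holomorphic analogue on $G/B\times G/B_-$.
- Lu and Mouquin [LM] give a general theory of torus orbits of leaves, using a generalization of Drinfeld's subalgebras.
- Yakimov [Y] realizes the leaves as symplectic submanifolds of leaves of a reduced Heisenberg double.

**What is new here is the proof of (b) and (c).** We compute the kernel of $\Pi_x$ on the whole cotangent space, without restricting to an orbit. This kernel is the nilpotent part of the sum of the stabilizers of $x$ in $\mathfrak g_0$ and in $\mathfrak l$. The two stabilizers can then be computed separately, each in its own convenient frame. This has three consequences.

1. Poisson Lie groups, Drinfeld's subalgebra and formula (2) are neither quoted nor reproved. No Courant algebroids are needed.
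2. The rank computation does not use tangency to the orbits, transversality, or the dimension of $\mathcal O$. The Richardson–Springer codimension formula is a by-product.
3. Part (c) needs no dimension count.

Section 3 is the whole proof of the rank formula. Its ingredients are classical: (1) is the usual projection form of an $r$-matrix bracket, the map $\pi$ below is the projection to the abstract Cartan algebra, and (4) is Wolf's description of the stabilizer [W]. Part (a) is proved in Section 4 for completeness, by the standard argument of [EL1, LY] written without Schouten brackets.

## 3. The rank

Fix $x\in\mathcal O\cap\mathcal C_w$, and let
$$\mathfrak s=(\mathfrak g_0\cap\mathfrak b_x)\oplus(\mathfrak l\cap\mathfrak b_x)$$
be the sum of the two stabilizers.

**The kernel.** By (1), a covector $\xi\in\mathfrak n_x$ lies in $\ker\Pi_x$ exactly when $p\xi$ and $q\xi$ lie in $\mathfrak n_x^\perp=\mathfrak b_x$. That is,
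$$\ker\Pi_x=\mathfrak s\cap\mathfrak n_x. \tag{3}$$

For any $g$ with $x=gB$, consider the map
$$\pi:\ \mathfrak b_x\xrightarrow{\ \operatorname{Ad}_g^{-1}\ }\mathfrak b\longrightarrow\mathfrak b/\mathfrak n=\mathfrak h .$$
It does not depend on $g$, because $B$ acts trivially on $\mathfrak b/\mathfrak n$. Its kernel is $\mathfrak n_x$. So (3) says that $\ker\Pi_x$ is the kernel of $\pi|_{\mathfrak s}$.

**The two stabilizers.** For the first, write $x=gB$ with $g^{-1}\tau(g)=\dot u$. Then
$$\operatorname{Ad}_g^{-1}(\mathfrak g_0\cap\mathfrak b_x)=\mathfrak g^\sigma\cap\mathfrak b=(\mathfrak b\cap\sigma\mathfrak b)^\sigma=\mathfrak h^\sigma\oplus(\mathfrak n\cap u\mathfrak n_-)^\sigma . \tag{4}$$
The space $\mathfrak n\cap u\mathfrak n_-=\mathfrak n\cap\sigma\mathfrak n$ is $\sigma$-stable and has complex dimension $\ell(u)$. So (4) has dimension $r+\ell(u)$.

For the second, write $x=n\dot wB$ with $n\in N$. Since $N$ normalizes $\mathfrak l$,
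$$\operatorname{Ad}_{n\dot w}^{-1}(\mathfrak l\cap\mathfrak b_x)=w^{-1}\mathfrak l\cap\mathfrak b=w^{-1}\mathfrak h^{-\tau}\oplus(w^{-1}\mathfrak n\cap\mathfrak n). \tag{5}$$
This has dimension $r+2m-2\ell(w)$.

**Rank–nullity.** By (4) and (5),
$$\pi(\mathfrak s)=\mathfrak h^\sigma+w^{-1}\mathfrak h^{-\tau},$$
which has dimension $2r-\delta$. Therefore
$$\dim\ker\Pi_x=\big(r+\ell(u)\big)+\big(r+2m-2\ell(w)\big)-(2r-\delta).$$
Subtracting from $\dim X=2m$ gives
$$\operatorname{rank}\Pi_x=2\ell(w)-\ell(u)-\delta. \qquad\blacksquare \tag{6}$$

## 4. Proof of the theorem

### Part (a)

For $y\in\mathfrak g$, put $D_yf(x)=\frac{d}{dt}\big|_{t=0}f(e^{ty}x)$. Then $[D_y,D_z]=D_{[z,y]}$. View $df$ as a $\mathfrak g$-valued function on $X$, with $df(x)\in\mathfrak n_x$ and $\langle df,y\rangle=D_yf$.

Fix a point $x$ and functions $f_1,f_2,f_3$. Write $df_i(x)=\xi_i=a_i+b_i$ with $a_i\in\mathfrak g_0$ and $b_i\in\mathfrak l$. By (1), every function $F$ satisfies
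$$\{f_1,F\}(x)=D_{a_1}F(x)=-D_{b_1}F(x). \tag{7}$$

By the product rule, $\{f_2,f_3\}=\langle p\,df_2,q\,df_3\rangle$ has the same differential at $x$ as $D_{b_3}f_2+D_{a_2}f_3$. Hence (7) gives
$$\{f_1,\{f_2,f_3\}\}(x)=D_{a_1}D_{b_3}f_2(x)-D_{b_1}D_{a_2}f_3(x).$$
The sum of this expression over cyclic permutations is
$$\sum_{\rm cyc}[D_{a_2},D_{b_1}]f_3(x)=\sum_{\rm cyc}\langle[b_1,a_2],a_3+b_3\rangle=\langle[\xi_1,\xi_2],\xi_3\rangle .$$
For the last equality, expand the right side into eight terms. The two unmixed terms vanish because $\mathfrak g_0$ and $\mathfrak l$ are isotropic subalgebras. By invariance of the form, the other six make up the middle sum. Finally, $\langle[\xi_1,\xi_2],\xi_3\rangle=0$ because $\mathfrak n_x$ is an isotropic subalgebra. This is the Jacobi identity.

The tangent spaces at $x$ to its $G_0$-orbit and its Bruhat cell are the images of $\mathfrak g_0$ and $\mathfrak l$ in $\mathfrak g/\mathfrak b_x$. For the cell, this holds because $\mathfrak n\subset\mathfrak l\subset\mathfrak b$. By (7), every Hamiltonian vector field is therefore tangent to all orbits and all cells.

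Thus the set of times that a Hamiltonian trajectory spends in any given orbit is open. Its time interval is connected, so it stays in one orbit, and likewise in one cell. Hence orbits and cells are unions of leaves. $\blacksquare$

### Part (b)

The intersection is transverse because $\mathfrak g=\mathfrak g_0+\mathfrak l$. By (4),
$$\dim\mathcal O=(r+2m)-(r+\ell(u))=2m-\ell(u).$$
Since $\dim\mathcal C_w=2\ell(w)$, the intersection has dimension $2\ell(w)-\ell(u)$. The leaf through $x$ has dimension $\operatorname{rank}\Pi_x$, which is given by (6). $\blacksquare$

### Part (c)

The group $T$ is connected. Indeed, the simple coroots identify $H$ with $(\mathbb C^\times)^r$, and $\tau$ acts by $z\mapsto\bar z^{-1}$ in each coordinate followed by an involutive permutation of the coordinates. So $T$ is a product of circles and copies of $\mathbb C^\times$. It lies in $G_0\cap B$ and normalizes $\mathfrak g_0$ and $\mathfrak l$, so it preserves $\mathcal O$, $\mathcal C_w$ and $\Pi$.

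Let $S\subset\mathcal O\cap\mathcal C_w$ be a leaf and $x\in S$. Suppose that $\xi\in\mathfrak n_x$ annihilates the tangent spaces at $x$ of both $S$ and $T\cdot x$. Write $\xi=a+b$ with $a\in\mathfrak g_0$ and $b\in\mathfrak l$.

- Since $\xi$ annihilates $T_xS$, it lies in $\ker\Pi_x$. So $b\in\mathfrak b_x$ by (3).
- We have $\langle b,\mathfrak h^\tau\rangle=\langle\xi,\mathfrak h^\tau\rangle=0$. The pairing of $\mathfrak h^{-\tau}$ with $\mathfrak h^\tau$ is nondegenerate, so $b\in\mathfrak n$.

Thus $b$ is a nilpotent element of $\mathfrak b_x$. It follows that $b\in\mathfrak n_x$, and then $a=\xi-b\in\mathfrak n_x$. So $a$ and $b$ are themselves covectors at $x$. By isotropy, $a$ annihilates $T_x\mathcal O$ and $b$ annihilates $T_x\mathcal C_w$. Hence $\xi$ annihilates $T_x(\mathcal O\cap\mathcal C_w)$.

This shows that the tangent spaces of $S$ and $T\cdot x$ span that of $\mathcal O\cap\mathcal C_w$. So the action map $T\times S\to\mathcal O\cap\mathcal C_w$ is a submersion. The sets $T\cdot S$ are therefore open and connected, and they partition $\mathcal O\cap\mathcal C_w$. They are its connected components. $\blacksquare$
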